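\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage{overcite}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}

\renewcommand{\thesection}{\Roman{section}}
\sectionfont{\normalsize\bf}
\subsectionfont{\normalsize\bf}
\makeatletter\renewcommand\@biblabel[1]{$^{#1}$}\makeatother

\begin{document}

\begin{flushleft}
{\Large\bf On the sharpness of the entropic Lieb--Schultz--Mattis theorem}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The entropic Lieb--Schultz--Mattis theorem says that the entropy $S_N$ of $N$
consecutive spins is unbounded in every translation-invariant pure state that
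has a projective on-site symmetry, or a conserved charge at fractional
filling. For quasifree states the growth is at least logarithmic. We determine
how slow it can be for general states. For projective symmetries, including
the rotations of a half-integer spin, and for rational fillings, the theorem
cannot be improved: $S_N$ can diverge arbitrarily slowly. At irrational
filling there is a threshold, which lies strictly below the logarithm and does
not depend on the filling. A nondecreasing function $f_N$ eventually dominates
the entropy of some symmetric pure state if and only if
$\sum_N f_N/(N\log^2N)=\infty$. The examples at irrational filling resemble the multiscale construction
of Farkas and Zimbor\'as [J. Math. Phys. {\bf 46}, 123301 (2005)].
\end{abstract}

\section{INTRODUCTION}

Symmetry can force a quantum spin chain to be entangled. The
Lieb--Schultz--Mattis theorem\cite{LSM} and its version for conserved
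charges\cite{OYA} exclude a unique gapped ground state when the spin is a
half-integer or the filling is fractional. Behind these results lies a
statement about states alone. Let $S_N$ be the von Neumann entropy of $N$
consecutive spins in a translation-invariant pure state. If the state is
invariant under an on-site symmetry that acts projectively, or is
gauge-invariant with a noninteger filling, then $S_N\to\infty$. This entropic
form of the theorem goes back to Matsui\cite{Matsui1,Matsui2} and has since
been extended to very general symmetries;\cite{OTT,KS,LYZZ} see
Ref.~\citeonline{ZC} for a review. Its proofs give no rate of divergence.

The familiar examples suggest that the rate should be logarithmic. Conformally
invariant chains have $S_N\sim\frac c3\log N$.\cite{CC} Farkas and
Zimbor\'as\cite{FZ} proved a logarithmic lower bound for all pure gauge- and
translation-invariant quasifree states of one fermion species at fractional
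filling. Much less is known for interacting states. Cadarso {\it et
al.}\cite{Cadarso} bounded the entropy of matrix product states from below by
the logarithm of the denominator of the filling. Li and Zou\cite{LiZou} asked
for the least entanglement that a given symmetry enforces, and found it for
matrix product states of integer spin. For half-integer spin they noted that
the minimum is infinite, which leaves open the rate of growth.
Sublogarithmic growth is known to occur in other fermionic
chains,\cite{Ares,LiuYi} and Liu and Yi\cite{LiuYi} obtained arbitrarily slow
divergence with several species. Their examples have an integer number of
particles per site, so the filling imposes no constraint on them.

In this paper we find the minimal growth. For projective on-site symmetries
and for rational fillings, every divergent function is an eventual upper bound
for the entropy of some symmetric pure state. For an irrational filling, a
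nondecreasing function $f_N$ is such a bound exactly when
$\sum_N f_N/(N\log^2N)$ diverges. Thus $\log N/\log\log N$ is possible at
every filling, whereas $\log N/(\log\log N)^{1+\epsilon}$ is possible at no
irrational filling. In none of these cases does the symmetry enforce a
logarithm.

The examples at irrational filling resemble those of Ref.~\citeonline{FZ}. There a Fermi sea
is assembled from levels with widely different length scales. A level makes
its full contribution to $S_N$ only after $N$ has passed its scale, and the
weights of the levels are the increments of a sequence derived from the
prescribed growth. This was used to push the entropy above a given function.
We use a similar design, with interacting states as levels, to keep the entropy
below one. The series above then appears as the total weight available.
Purity is obtained by perturbing mixtures, as in the density theorem of
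Fannes, Nachtergaele, and Werner.\cite{Abundance} The matching lower bound
requires a different argument. It is an entropic relative of the
Morse--Hedlund theorem,\cite{MH} and it uses the principle of Kaimanovich and
Vershik\cite{KV} that small entropy increments imply almost invariance.

Section II fixes the notation and gives a method for producing pure states.
Section III treats projective symmetries and rational fillings, and Sec.~IV
treats irrational fillings.

\section{SYMMETRIC STATES ON THE SPIN CHAIN}

\subsection{Entropy and filling}

We consider states on $\bigotimes_{x\in\Z}M_d$, $d\ge2$, with the translation
automorphism $\tau$. Convergence of states means weak$^*$ convergence. For a
translation-invariant state $\omega$, let $\rho_N$ be its density matrix on
the sites $0,\dots,N-1$, and let $S_N=S_N(\omega)=-\Tr\rho_N\log\rho_N$.
Logarithms are natural. The entropy $S_N$ is continuous in $\omega$, and it is
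nondecreasing in $N$ by strong subadditivity. The general facts on states and
entropy that we use can be found in Refs.~\citeonline{BR} and
\citeonline{OP}.

A {\it charge} is a self-adjoint $n\in M_d$ with integer eigenvalues. Its
extreme eigenvalues are denoted by $n_-<n_+$, and $|-\rangle,|+\rangle$ are
corresponding unit eigenvectors. The state $\omega$ is {\it gauge-invariant}
if every $\rho_N$ commutes with the total charge $n_0+\dots+n_{N-1}$. Its
{\it filling} is $\nu=\omega(n_0)$.

\subsection{Pure states as limits of mixtures}

For a local observable $a$ put
\[
\delta_a(\omega)=\sup\bigl\{|\varphi(a)-\varphi(1)\,\omega(a)|:\
0\le\varphi\le\omega\bigr\}.
\]
A state is pure if and only if $\delta_a$ vanishes for all $a$ in a countable
family with dense linear span. The function $\delta_a$ is upper
semicontinuous. Indeed, if $\omega_j\to\omega$ and
$0\le\varphi_j\le\omega_j$, then a subsequence of the $\varphi_j$ converges to
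some $\varphi$ with $0\le\varphi\le\omega$. We call a state {\it periodic} if
it is invariant under a power of $\tau$.

\begin{lemma}\label{mix}
If $\omega=\sum_iw_i\varphi_i$ is a finite mixture of pure periodic states,
then $\delta_a(\omega)\le\sum_iw_i|\varphi_i(a)-\omega(a)|$.
\end{lemma}

\begin{proof}
We may assume that the $\varphi_i$ are distinct. Let $m$ be a common period.
In the GNS representation of $\varphi_i$, the operators $\tau^{mk}(b)$ tend
weakly to $\varphi_i(b)1$ as $k\to\infty$, because their limit points commute
with an irreducible representation. These representations are therefore
pairwise inequivalent, and the commutant of their direct sum is spanned by the
projections onto the summands. Hence every $\varphi$ with
$0\le\varphi\le\omega$ equals $\sum_it_i\varphi_i$ with $0\le t_i\le w_i$. The
bound follows.
\end{proof}

\begin{lemma}\label{baire}
Let $(f_N)$ be a real sequence and $\cC$ a nonempty set of
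translation-invariant states. Suppose that every $\omega\in\cC$ is the limit
of states $\omega_j\in\cC$ such that
\begin{itemize}
\item[(i)] $\delta_a(\omega_j)\to0$ for every local $a$;
\item[(ii)] $S_N(\omega_j)\le f_N$ for all $j$ and all $N\ge N_0$, where $N_0$
may depend on $\omega$.
\end{itemize}
Then the closure of $\cC$ contains a pure state with $S_N\le f_N+1$ for all
large $N$.
\end{lemma}

\begin{proof}
Fix $\omega_*\in\cC$ and put $g_N=\max\{S_N(\omega_*),f_N\}+1$. By (ii) and
continuity, $g_N=f_N+1$ for large $N$. Let $\cC'$ consist of those
$\omega\in\cC$ for which $\inf_N(g_N-S_N(\omega))>0$. It contains $\omega_*$.
If $\omega\in\cC'$, then $\omega_j\in\cC'$ for large $j$: use (ii) for
$N\ge N_0$, and continuity for the finitely many other $N$. By (i), each open
set $\{\delta_a<1/k\}$ is thus dense in the compact metrizable space
$\overline{\cC'}$. Baire's theorem gives a pure state in $\overline{\cC'}$,
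and this state satisfies $S_N\le g_N$.
\end{proof}

We shall apply the lemma to sequences tending to infinity. The additive
constant is removed by applying it to $f_N-1$.

\subsection{Periodic matrix product states}

Take finite-dimensional Hilbert spaces $B_x$, isometries
$V_x\colon B_x\to\C^d\otimes B_{x+1}$, and faithful density matrices $r_x$ on
$B_x$. Assume that they are $m$-periodic in $x$ and that
$\Tr_{\C^d}V_xr_xV_x^*=r_{x+1}$. Composing the isometries gives
\[
V_{[x,y)}=\sum_s|s\rangle\otimes A^s_{[x,y)},\qquad
A^s_{[x,y)}\colon B_x\to B_y,
\]
where $|s\rangle$ runs over the product basis of the sites in $[x,y)$. The
density matrices $\Tr_{B_y}V_{[x,y)}r_xV_{[x,y)}^*$ define a periodic state.
Their ranks are at most $\dim B_x\dim B_y$.

The data are called {\it primitive} if the powers of the channel
$\sigma\mapsto\sum_sA^s_{[0,m)}\sigma A^{s*}_{[0,m)}$ converge to
$\sigma\mapsto\Tr(\sigma)\,r_0$. This property is preserved when the data are
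translated. We need three standard facts.\cite{FNW1,FNW2,PVWC,Wielandt}
\begin{itemize}
\item[(F1)] Primitive data define a pure state.
\item[(F2)] If the operators $A^s_{[0,L)}$ span $\mathrm{End}(B_0)$ for some
multiple $L$ of $m$, the data are primitive.
\item[(F3)] Let $p$ distinct states be given by primitive data of period $m$,
labeled by $i=1,\dots,p$. For all large multiples $L$ of $m$, the tuples
$(A^{i,s}_{[0,L)})_{i\le p}$ span $\bigoplus_i\mathrm{End}(B^i_0)$.
\end{itemize}

\section{PROJECTIVE SYMMETRIES AND RATIONAL FILLINGS ALLOW ARBITRARILY SLOW
ENTROPY GROWTH}

Part (a) of the following theorem covers all on-site symmetries at once. In
particular, it gives rotation- and time-reversal-invariant states for every
half-integer spin.

\begin{theor}\label{slow}
Let $f_N\to\infty$.
\begin{itemize}
\item[(a)] There is a pure translation-invariant state with $S_N\le f_N$ for
all large $N$, such that each $\rho_N$ commutes with $u^{\otimes N}$ for every
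unitary or antiunitary operator $u$ on $\C^d$.
\item[(b)] For every charge and every rational $\nu\in[n_-,n_+]$, there is a
pure translation- and gauge-invariant state of filling $\nu$ with
$S_N\le f_N$ for all large $N$.
\end{itemize}
\end{theor}

\begin{proof}
In both cases we choose a group $G$, a unitary representation $u$ of $G$ on
$\C^d$, and a real unit vector $\psi\in(\C^d)^{\otimes q}$ fixed by
$u^{\otimes q}$. For (a), take the defining representation of $SU(d)$, with
$q=d$ and $\psi$ totally antisymmetric. For (b), work in an eigenbasis of $n$,
and take $G=\mathbb R$ and $u_\theta=e^{i\theta(n-\nu)}$. Let $\psi$ be a
product of vectors $|\pm\rangle$ with total charge $q\nu$, for a suitable $q$.

Call matrix product data {\it symmetric} if $V_x$ and $r_x$ are real matrices
and the $B_x$ carry continuous unitary representations $b_x$, periodic in $x$,
such that
\[
(u\otimes b_{x+1})V_x=V_xb_x,\qquad [b_x,r_x]=0.
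\]
Let $\cC$ be the set of translation averages of states with primitive
symmetric data. The density matrices of these states are real and commute with
$u^{\otimes N}$. In case (b), let $\beta_x$ be the generator of $b_x$. The
expectation of $n_x-\nu$ is $\Tr r_x\beta_x-\Tr r_{x+1}\beta_{x+1}$, so the
filling is $\nu$. All these properties pass to limits. Since an antiunitary
operator is a unitary times complex conjugation, it suffices to verify the
hypotheses of Lemma~\ref{baire}.

The set $\cC$ is nonempty, because the product of copies of $\psi$ has
primitive symmetric data of period $q$. Namely, take $B_0=\C$ and
$V_0(1)=\psi$. For $0<x<q$, let $r_x$ be the marginal of $\psi$ on the sites
$x,\dots,q-1$, let $B_x$ be its support, and let $V_x$ be the inclusion.

Now let $\omega\in\cC$. Write $\omega=p^{-1}\sum_{i=1}^p\varphi_i$, where the
$\varphi_i$ are the distinct translates of one pure state. Denote their data
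by $B^i_x,V^i_x,r^i_x,b^i_x$, and choose $L$ as in (F3). We keep the bond
spaces of all $p$ states side by side, and add a switch that selects which of
them is active. For $0\le x\le L$ put
\[
B_x=\bigoplus_{i=1}^p\Bigl(B^i_x\otimes\bigotimes_{k\ne i}B^k_0\Bigr),\qquad
r_x=\frac1p\bigoplus_{i=1}^p\Bigl(r^i_x\otimes\bigotimes_{k\ne i}r^k_0\Bigr).
\]
Define $b_x$ in the same way. For $0\le x<L$, let $V_x$ act on the $i$th
summand as $V^i_x\otimes1$. These data have period $L$, and they define the
mixture $\omega$. At the two ends of the period we have
\[
B_0=B_L=\C^p\otimes\bigotimes_kB^k_0,\qquad
r_0=\frac1p\,1\otimes\bigotimes_kr^k_0,\qquad
b_0=1\otimes\bigotimes_kb^k_0.
\]
Thus every summand carries the same representation of $G$, and the switch can
be rotated without affecting the symmetry. Let $U$ be a real orthogonal
$p\times p$ matrix with no zero entries, and replace $V_0$ by
$V_0(U\otimes1)$. Since $U\otimes1$ commutes with $r_0$ and $b_0$, we obtain
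symmetric data again. Call the resulting state $\varphi_U$.

The new data are primitive. Their operators for one period are
\[
A^s_{[0,L)}=\sum_i|i\rangle\langle i|U\otimes A^{i,s}_{[0,L)},
\]
where $A^{i,s}_{[0,L)}$ acts on the factor $B^i_0$. By (F3), their span
contains $|i\rangle\langle i|U\otimes a_i$ for every $i$ and every
$a_i\in\mathrm{End}(B^i_0)$. Multiply $p+2$ such operators, with the indices
$i,1,2,\dots,p,k$ in this order. As $U$ has no zero entries, this produces
every operator of the form
$|i\rangle\langle k|U\otimes a_1\otimes\dots\otimes a_p$. These span
$\mathrm{End}(B_0)$, so (F2) applies. Consequently $\varphi_U$ is pure, and
its translation average $\omega_U$ belongs to $\cC$.

We can let $U\to1$, for example along $U=e^{\epsilon A}$ with
$A_{ik}=\mathrm{sign}(i-k)$ and $\epsilon\downarrow0$. Then $\varphi_U$ and
each of its $L$ translates converge to $\omega$. Hence $\omega_U\to\omega$,
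and Lemma~\ref{mix} gives $\delta_a(\omega_U)\to0$. Finally,
\[
S_N(\omega_U)\le\log\bigl(L\max_x(\dim B_x)^2\bigr).
\]
The right-hand side depends on neither $N$ nor $U$, so condition (ii) holds as
well.
\end{proof}

The proof uses only continuity and a bound on ranks. It therefore works
equally for the R\'enyi entropy of any order $\alpha>0$.

For completeness we recall why the hypothesis $f_N\to\infty$ is needed when
$\nu\notin\Z$. This includes case (a), with $n$ a projection of rank one and
$\nu=1/d$. If $S_N$ is bounded, the sites $x\ge0$ generate a type I factor in
the GNS representation.\cite{Matsui2} The gauge group acts on this factor
through an integer-valued observable $Q$ affiliated with it. Let $Q'$ be the
translate of $Q$ by one site. Then $n_0+Q'$ implements the same action, so
$Q-Q'-n_0$ is an integer constant. The commuting observables $Q$ and $Q'$ have
the same distribution, and hence their bounded difference has mean zero. This
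gives $\nu\in\Z$.

\section{THE SLOWEST ENTROPY GROWTH AT IRRATIONAL FILLING}

At an irrational filling there is no invariant vector $\psi$ to start from,
and the answer changes.

\begin{theor}\label{irr}
Let $\nu\in(n_-,n_+)$ be irrational, and let $f_N\ge0$ be nondecreasing. There
is a pure translation- and gauge-invariant state of filling $\nu$ with
$S_N\le f_N$ for all large $N$ if and only if
\begin{equation}\label{test}
\sum_{N\ge2}\frac{f_N}{N\log^2N}=\infty.
\end{equation}
\end{theor}

Throughout this section we write $M_k=2^{2^k}$ and $F_k=f_{M_k}$. The sum of
$1/(N\log^2N)$ over $M_k\le N<M_{k+1}$ is comparable to $2^{-k}$. Therefore
\eqref{test} is equivalent to
\begin{equation}\label{test2}
\sum_k2^{-k}F_k=\infty.
\end{equation}

\subsection{Construction of the states}

Let $\psi\in(\C^d)^{\otimes\ell}$ be a unit vector of definite total charge.
We denote by $[\psi]$ the average of the $\ell$ translates of the infinite
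product $\cdots\otimes\psi\otimes\psi\otimes\cdots$. Let $\cC$ be the set of
finite mixtures of such states, of arbitrary block lengths, that have filling
exactly $\nu$. It contains a mixture of $[\,|+\rangle]$ and $[\,|-\rangle]$.
Every state in $\cC$ is gauge-invariant and has bounded entropy. The next
lemma provides one level of the construction. In it, $\|\cdot\|_J$ is the
trace norm of the restriction to an interval $J$.

\begin{lemma}\label{level}
For each $\omega\in\cC$ there is a constant $C$ with the following property.
For every large $M$ there is a state $\sigma_M=\sum_iw_i\varphi_i\in\cC$, a
finite mixture of pure periodic states, such that
\begin{align}
S_N(\sigma_M)&\le13\log M&&\text{for all }N,\label{lev1}\\
\sum_iw_i\|\varphi_i-\omega\|_J&\le CM^{-2}&&\text{whenever }|J|\le M.
\label{lev2}
\end{align}
\end{lemma}

\begin{proof}
Write $\omega=\sum_i\lambda_i[\psi_i]$, where $\psi_i$ has length
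$\ell_i\le L$. The constants below depend on this decomposition. Put
$\ell=M^4$. Form a vector $\chi$ on $\ell$ sites by writing down, for each $i$
in turn, $\lfloor\lambda_i\ell/\ell_i\rfloor$ copies of $\psi_i$, and filling
the $O(1)$ remaining sites with $|-\rangle$. Its charge is $\nu\ell+O(1)$.

Let $T$ be the cyclic shift of the $\ell$ sites. The average over $j$ of the
marginals of $T^j\chi$ on an interval of length $N\le M$ differs from
$\rho_N$ by $O(N/\ell)$ in trace norm. Also, each $T^j\chi$ has Schmidt rank
at most $d^{2L}$ between any interval and its complement.

For $0\le j<\ell$, let $e_j$ be the binary expansion of $j$ with
$\lceil\log_2\ell\rceil$ digits, the digits being written as
$|{+}{-}\rangle$ and $|{-}{+}\rangle$. These vectors are orthonormal and have
equal charge. Define
\[
\psi_\pm=\ell^{-1/2}\sum_{j=0}^{\ell-1}T^j\chi\otimes e_j\otimes
|\pm\rangle^{\otimes M^2}.
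\]
Both vectors have length $\ell'=\ell+M^2+O(\log M)$. Their charges are
\[
\nu\ell'+(n_\pm-\nu)M^2+O(\log M).
\]
For large $M$ these lie on opposite sides of $\nu\ell'$. Let $\sigma_M$ be the
mixture of $[\psi_+]$ and $[\psi_-]$ that has filling $\nu$. Its pure
components $\varphi_i$ are the $2\ell'$ translated products.

An interval cuts at most two blocks of such a product. In each of them the
Schmidt rank is at most $\ell d^{2L}$. The density matrices of $\sigma_M$ thus
have rank at most $2\ell'(\ell d^{2L})^2\le M^{13}$, which proves
\eqref{lev1}. If $J$ lies within the first $\ell$ sites of a block, the
register $e_j$ is traced out. The marginal is then the average considered
above, and $\|\varphi_i-\omega\|_J=O(M^{-3})$. The other translates have total
weight $O(M^{-2})$. This proves \eqref{lev2}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{irr}]
Assume \eqref{test2}, which implies $f_N\to\infty$. Fix $\omega\in\cC$. As in
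Ref.~\citeonline{FZ}, the weights of the levels come from the increments of
the prescribed function. Summation by parts in \eqref{test2} shows that
\[
\sum_k2^{-k}(F_k-F_{k-1})=\infty.
\]
For every large $j$ we can therefore choose weights $\epsilon_k$, $k>j$, with
only finitely many nonzero, such that
\[
0\le\epsilon_k\le\frac{F_k-F_{k-1}}{22\cdot2^k},\qquad
\sum_{k>j}\epsilon_k=1.
\]
Put $\omega_j=\sum_{k>j}\epsilon_k\sigma_{M_k}\in\cC$. By \eqref{lev2} and
Lemma~\ref{mix}, we have $\omega_j\to\omega$ and $\delta_a(\omega_j)\to0$ for
every local $a$.

To estimate $S_N(\omega_j)$, collect all levels with $M_k>N$ into a single
normalized state. By \eqref{lev2}, its marginal on $N$ sites is within
$CN^{-2}$ of that of $\omega$. Fannes' inequality shows that the entropy of
this marginal is bounded by a constant depending only on $\omega$. Each of the
other levels has entropy at most $13\log M_k\le10\cdot2^k$.

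The entropy of a mixture is at most the average entropy of its parts plus the
Shannon entropy of the weights. Compare our weights with the weights
$2^{-k-1}$ for the single levels and $\frac12$ for the collected state. This
bounds their Shannon entropy by
$\log2+\sum_{M_k\le N}\epsilon_kk\log2$. Altogether,
\[
S_N(\omega_j)\le C'+11\sum_{k>j,\ M_k\le N}\epsilon_k2^k\le C'+\tfrac12f_N,
\]
where $C'$ is independent of $j$ and $N$. This verifies condition (ii), and
Lemma~\ref{baire} gives the required state.
\end{proof}

\subsection{The lower bound}

Let $\omega$ be any translation- and gauge-invariant state. Measuring all the
charges $n_x$ produces a stationary integer-valued process $(X_x)_{x\in\Z}$.
Define its height function and the points of its graph by
\[
h_0=0,\qquad h_{x+1}=h_x+X_x,\qquad z_x=(x,h_x)\in\Z^2.
\]
We write $H$ for Shannon entropy and $I$ for mutual information, and put
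\[
H_N=H(X_{[0,N)}),\qquad E_N=I\bigl(X_{[0,N)};X_{(-\infty,0)}\bigr).
\]
Quantum mechanics enters only through the two inequalities
\begin{equation}\label{qm}
E_N\le S_N,\qquad H(h_N)\le S_N.
\end{equation}
The first is Holevo's bound. The second holds because $\rho_N$ commutes with
the total charge.

Call a line in the plane {\it $m$-rich at $x$} if it passes through $z_x$ and
contains at least $m^{3/4}$ of the points $z_y$ with $|y-x|\le m$. We show
that low entropy forces the graph onto such lines.

\begin{prop}
There is an absolute constant $C$ such that the following holds for all large
$M$. With probability at least $1-C(S_{M^8}+1)/\log M$, some line is both
$M$-rich and $M^2$-rich at $0$.
\end{prop}

\begin{proof}
Put $S=S_{M^8}$ and $\eta=(S+1)/\log M$. All constants implied by $O(\cdot)$
in this proof are absolute. It is important that every error is linear in
$\eta$.

\medskip\noindent{\it Step 1. A scale at which one word carries nearly all the
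information.} Define
\[
\Phi(\ell,g)=H\bigl(X_{[-\ell,0)},\,h_g,\,X_{[g,g+\ell)}\bigr)-2H_\ell,\qquad
\gamma_\ell=E_{100\ell}-E_\ell.
\]
The quantity $\Phi$ equals the conditional entropy of $h_g$ given the two
words, minus the mutual information of the words. By \eqref{qm},
\begin{equation}\label{range}
-S_\ell\le\Phi(\ell,g)\le S_g.
\end{equation}
Given a word of length $\ell$, the mutual information between everything to
its left and the next $99\ell$ letters to its right is $\gamma_\ell$. Extend
the two words in $\Phi(\ell,10\ell)$ outward to length $10\ell$, first the
left one and then the right one. By the chain rule, each extension lowers
$\Phi$ by a conditional mutual information that is at most $\gamma_\ell$.
Hence
\begin{equation}\label{extend}
\Phi(10\ell,10\ell)\ge\Phi(\ell,10\ell)-2\gamma_\ell.
\end{equation}

For fixed $\ell$ write $W_x=X_{[x,x+\ell)}$ and
\[
J(y,t|x)=I\bigl((W_y,h_y-h_x);(W_t,h_t-h_x)\,\big|\,W_x\bigr).
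\]
Let $H_{xy}=H(W_x,W_y,h_y-h_x)$. For $y-x>\ell$ this equals
$\Phi(\ell,y-x-\ell)+2H_\ell$. If $a\le b<c\le a+11\ell$, then
$J(a,c|b)\le\gamma_\ell$. Expanding the mutual informations into entropies
gives
\begin{equation}\label{three}
\begin{split}
J(b,c|a)&=J(a,c|b)+H_{ac}-H_{bc},\\
J(a,b|c)&=J(a,c|b)+H_{ac}-H_{ab}.
\end{split}
\end{equation}
Since $J\ge0$, the first identity implies
$\Phi(\ell,g')\ge\Phi(\ell,g)-\gamma_\ell$ for $\ell\le g\le g'\le10\ell$.
Insert this back into \eqref{three}. For any three sites, in any order, whose
mutual distances lie in $[2\ell,11\ell]$, we find
\begin{equation}\label{Delta}
J(y,t|x)\le\Delta_\ell:=\Phi(\ell,10\ell)-\Phi(\ell,\ell)+3\gamma_\ell.
\end{equation}
By \eqref{extend},
$\Delta_\ell\le\Phi(10\ell,10\ell)-\Phi(\ell,\ell)+5\gamma_\ell$. Sum this
over the powers of ten in $[M^4,M^5]$. The sum telescopes, and it is at most
$12S$ by \eqref{qm} and \eqref{range}. The number of terms is of order
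$\log M$. We can therefore fix $\ell\in[M^4,M^5]$ with $\Delta_\ell=O(\eta)$.

\medskip\noindent{\it Step 2. An interval in which words do not reveal their
position.} Let $3^b$ be the largest power of three not exceeding $M^3$. Choose
$t$ uniformly in $[9\ell,9\ell+3^b)$, independently of $X$. By stationarity
$W_t$ is independent of $t$, so
\[
I(t;W_t|W_0)\le I(W_0;W_t|t)\le E_\ell\le S.
\]
Expand the left-hand side by the chain rule in the ternary digits of
$t-9\ell$, starting with the leading digit. The number of digits whose place
value is at least $M^2$ is of order $\log M$. So there exist $R\in[M^2,M^3]$
and an interval $I_3\subset[9\ell,10\ell)$ of length $3R$ with the following
property. If $t$ is uniform in $I_3$, and $\kappa\in\{1,2,3\}$ tells in which
third of $I_3$ it lies, then
\begin{equation}\label{third}
I(\kappa;W_t|W_0)=O(\eta).
\end{equation}
We also set $I_1=[3\ell,3\ell+3R)$ and $I_2=[6\ell,6\ell+3R)$.

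\medskip\noindent{\it Step 3. Almost periods.} For two measures on a countable
set let $D(p,p')=\sum(\sqrt p-\sqrt{p'})^2$. It satisfies
$D(p,p'')\le2D(p,p')+2D(p',p'')$, and it does not increase when both measures
are pushed forward by the same map. For probability measures it lies between
the squared total variation distance and the relative entropy.

For a word $w$ of positive probability, define a measure on pairs consisting
of a point $z=(t,h)\in\Z^2$ and a word $w'$ by
\[
\mu_w(z,w')=\P(z_t=z,\ W_t=w'\mid W_0=w).
\]
It has mass one on each column, that is, for each fixed $t$. For $u\in\Z^2$
let $\mu_w^u(z,w')=\mu_w(z-u,w')$. Write $D_t$ for the part of $D$ coming from
column $t$.

Consider the conditional law of $(z_t,W_t)$ given $(W_0,z_y,W_y)$. Its mean
relative entropy with respect to column $t$ of $\mu_{W_0}$ is $J(y,t|0)$. With
respect to column $t$ of $\mu_{W_y}^{z_y}$ it is $J(0,t|y)$. Thus, whenever
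\eqref{Delta} applies to the sites $0,y,t$,
\[
\E\,D_t\bigl(\mu_{W_0},\mu_{W_y}^{z_y}\bigr)\le4\Delta_\ell.
\]
It applies to all pairs $(y,t)$ with $y\in I_k$ and
$\mathrm{dist}(t,I_i)\le6R$, where $i\in\{1,2\}$, $k\in\{1,2,3\}$ and
$k\ne i$. Summing over these $O(R^2)$ pairs, we put
\[
e(w)=\frac1{R^2}\sum_{(y,t)}
\E\bigl[D_t(\mu_w,\mu_{W_y}^{z_y})\,\big|\,W_0=w\bigr].
\]
Then $\E\,e(W_0)=O(\eta)$.

Fix $w$. For $i=1,2$, we measure the failure of $u$ to be a period of $\mu_w$
near $I_i$ by
\[
e_i(u)=\frac1R\sum_{\mathrm{dist}(t,I_i)\le3R}D_t(\mu_w,\mu_w^u).
\]
Suppose that $(z,\tilde z,w')$ is random, and that the laws of $(z,w')$ and of
$(\tilde z,w')$ are both dominated by the restriction of $2\mu_w/R$ to the
columns in $I_k$. With $u=(u_1,u_2)=\tilde z-z$ we have $|u_1|<3R$ and
\[
D_t(\mu_w,\mu_w^u)\le2D_t(\mu_w,\mu_{w'}^{\tilde z})
+2D_{t-u_1}(\mu_w,\mu_{w'}^z).
\]
It follows that
\begin{equation}\label{period}
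\E\,e_i(\tilde z-z)\le8e(w)\qquad\text{for }i\ne k.
\end{equation}

Let $p_1$ and $p_3$ be the laws of $W_t$ given $W_0=w$, for $t$ uniform in the
first and in the last third of $I_3$, respectively. Call $w$ {\it good} if
their total variation distance is at most $\frac12$. By \eqref{third} and
Pinsker's inequality, $W_0$ is good with probability $1-O(\eta)$.

For good $w$, draw $w'$ from the normalization of $\min(p_1,p_3)$. Then draw
$z$ and $\tilde z$ from $\mu_w(\cdot,w')$, restricted to the first and to the
last third of $I_3$ and normalized. The hypothesis of \eqref{period} holds
with $k=3$. Hence we can choose a vector $v=(v_1,v_2)$, depending only on $w$,
such that
\begin{equation}\label{v}
R<v_1<3R,\qquad e_1(v)+e_2(v)\le16e(w).
\end{equation}

\medskip\noindent{\it Step 4. The other almost periods are parallel to $v$.}
Keep a good $w$ fixed, and let $\lambda(t,h)=v_2t-v_1h$. The level sets of
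$\lambda$ are the lines parallel to $v$. For $i=1,2$, let $K_i$ consist of the
first $v_1$ columns of $I_i$. Let $P_i$ be the probability measure obtained by
restricting $\mu_w/v_1$ to $K_i$. Denote by $\alpha_i$ the law of
$(\lambda(z),w')$ under $P_i$, and by $\alpha_i^k$ its translate by $k\in\Z$
in the first coordinate. We claim that
\begin{equation}\label{fold}
D\bigl(\alpha_i,\alpha_i^{\lambda(u)}\bigr)\le2e_i(u)+2e_i(v)
\qquad\text{if }|u_1|<v_1.
\end{equation}
Indeed, $\alpha_i^{\lambda(u)}$ is the image of $\mu_w^u/v_1$ restricted to
the columns $K_i+u_1$. Replacing $\mu_w^u$ by $\mu_w$ on these columns costs
at most $e_i(u)$ in $D$. A translation by $v$ or $-v$ carries the columns of
$K_i+u_1$ outside $K_i$ onto the columns of $K_i$ outside $K_i+u_1$, and it
preserves $\lambda$. So replacing $K_i+u_1$ by $K_i$ costs at most $e_i(v)$.
This proves \eqref{fold}.

Draw $w'$ from $P_i$, and then draw $z$ and $\tilde z$ independently from
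$P_i(\cdot|w')$. Put $Y_i=\lambda(\tilde z-z)$. Equations
\eqref{period}--\eqref{fold} give
\begin{equation}\label{cross}
\E\,D(\alpha_2,\alpha_2^{Y_1})\le48e(w),\qquad
\E\,D(\alpha_1,\alpha_1^{Y_2})\le48e(w).
\end{equation}

We now use that a probability measure on $\Z$ is not nearly invariant under a
shift that is as large as its own spread. Let $\beta$ be such a measure, and
let $k\ne0$. The mass of $|k|$ consecutive integers is a difference of values
of the distribution functions of $\beta$ and $\beta^k$. It is therefore at
most $D(\beta,\beta^k)^{1/2}$. Three such intervals cover any $2|k|+1$
consecutive integers. Hence two independent samples of $\beta$ differ by at
most $|k|$ with probability at most $3D(\beta,\beta^k)^{1/2}$. Apply this to
$\beta=\alpha_i(\cdot|w')$, square, and average over $w'$. By Jensen's
inequality,
\[
\P(|Y_i|\le|k|)^2\le9D(\alpha_i,\alpha_i^k)\qquad(k\ne0).
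\]
Take independent variables $Y_1,Y_1',Y_2,Y_2'$, where $Y_i'$ is a copy of
$Y_i$. The last inequality and \eqref{cross} show that
\[
\P\bigl(Y_1\ne0,\ |Y_1|\ge\max\{|Y_2|,|Y_2'|\}\bigr)\le432\,e(w).
\]
The same bound holds for the three analogous events in which $Y_1'$, $Y_2$ or
$Y_2'$ is nonzero and dominates both variables with the other index. If
$Y_1\ne0$, then one of these four events occurs, as we see by picking the
variable of largest modulus. Thus
\begin{equation}\label{parallel}
\P(Y_1\ne0)=O(e(w)).
\end{equation}

\medskip\noindent{\it Step 5. Few lines carry the graph.} Let $(z,w')$ have
law $P_1$, and put $k=\lambda(z)$. We write $\alpha_1(k)$ and
$\alpha_1(k|w')$ for the marginal and conditional probabilities of $k$. The
probability in \eqref{parallel} is the mean of $1-\alpha_1(k|w')$. So
$\alpha_1(k|w')\ge\frac12$ except with probability $O(e(w))$.

Let $\iota(w)$ be the mutual information of $k$ and $w'$. The positive part of
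$\log[\alpha_1(k|w')/\alpha_1(k)]$ has mean at most $\iota(w)+1$. Markov's
inequality now yields
\begin{equation}\label{light}
P_1\bigl(\alpha_1(k)<M^{-1/8}\bigr)
=O\Bigl(e(w)+\frac{\iota(w)+1}{\log M}\Bigr).
\end{equation}
Furthermore, $\iota(w)$ is at most the mean relative entropy of $P_1(w'|z)$
with respect to the stationary law of a word. Since $K_1\subset I_1$ and
$v_1>R$, this gives
\[
\E\bigl[\iota(W_0);\ W_0\text{ good}\bigr]
\le\frac1R\sum_{t\in I_1}I(W_t;W_0,h_t)\le3E_\ell\le3S.
\]

Call the line $\{\lambda=k\}$ {\it heavy} for $w$ if
$\alpha_1(k)\ge M^{-1/8}$. There are at most $M^{1/8}$ heavy lines, and they
are parallel. For a word that is not good, no line is called heavy. Choose $t$
uniformly in $K=[3\ell,3\ell+R)$. Given a good $W_0=w$, the law of $(z_t,W_t)$
is dominated by $3P_1$. Averaging \eqref{light} over $w$, we see that $z_t$
lies on a line that is heavy for $W_0$ with probability $1-O(\eta)$.

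For $m\in\{M,M^2\}$, cut $K$ into at most $2R/m$ intervals of length at most
$m$. If $z_t$ lies on a heavy line that is not $m$-rich at $t$, then this line
contains fewer than $m^{3/4}$ graph points above the interval containing $t$.
In every realization, the number of such $t$ is at most
\[
\frac{2R}m\,M^{1/8}\,m^{3/4}\le2RM^{-1/8}.
\]
Hence, with probability $1-O(\eta)$, one line is both $M$-rich and $M^2$-rich
at $t$. By stationarity the same holds at $0$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{irr}]
We first observe that rich lines are usually unique. A line that is $m$-rich
at some $x\in[0,m)$ contains at least $m^{3/4}$ of the $3m$ points $z_y$ with
$-m\le y<2m$. Two lines share at most one point, so $k$ such lines cover at
least $km^{3/4}-k^2/2$ of these points. For large $m$ this excludes
$k=\lceil4m^{1/4}\rceil$. There are thus $O(m^{1/4})$ such lines, with
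$O(m^{1/2})$ intersection points. By stationarity, two different lines are
$m$-rich at $0$ with probability $O(m^{-1/2})$.

Suppose now that $\omega$ is pure, that $S_N\le f_N$ for large $N$, and that
the series \eqref{test2} converges. We have $M_k^2=M_{k+1}$,
$M_k^8=M_{k+3}$, and $\log M_k=2^k\log2$. The failure probabilities in the
Proposition are therefore summable along $M=M_k$.

By the Borel--Cantelli lemma, almost surely the following holds for all large
$k$. Exactly one line is $M_k$-rich at $0$, and this line is also
$M_{k+1}$-rich at $0$. So these lines all coincide from some $k$ on, and one
line through the origin contains infinitely many points $z_x$. Consequently,
$h_x/x$ takes the same rational value for infinitely many $x$.

A pure translation-invariant state is clustering, so the process $(X_x)$ is
ergodic. Hence $h_x/x\to\nu$ almost surely as $|x|\to\infty$. It follows that
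$\nu$ is rational, contrary to the hypothesis.
\end{proof}

Purity was used here only to obtain ergodicity. The lower bound therefore
holds for all ergodic gauge-invariant states of irrational filling.

\subsection*{Conclusion and Outlook}

For every fractional filling, we have characterized the nondecreasing
functions that eventually dominate the entropy of some translation- and
gauge-invariant pure state. At rational filling they are the unbounded
functions, and the same holds for projective on-site symmetries. At irrational
filling they are the functions satisfying \eqref{test}, whatever the
Diophantine properties of the filling. The logarithmic lower bound of
Ref.~\citeonline{FZ} thus fails for interacting states at every fractional
filling, although at irrational filling it fails only by a small margin.

We have not shown that our examples are ground states of short-range
interactions. Liu and Yi\cite{LiuYi} conjecture that the unique ground state
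of an exponentially decaying interaction has either bounded or at least
logarithmic entropy. Theorems~\ref{slow} and \ref{irr} show that, even under a
Lieb--Schultz--Mattis constraint, a proof must use the Hamiltonian and cannot
rely on the symmetry alone.

Anomalous symmetries that do not act on-site also force $S_N$ to be
unbounded.\cite{KS,LYZZ} They are not covered by our results. It would be
interesting to know whether every such anomaly of finite order allows
arbitrarily slow growth, and whether \eqref{test} remains the threshold for
anomalies of infinite order.

\end{document}
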